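\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\van}[1]{\langle #1\rangle}

\begin{document}

\title[A Macaulay theorem for Buchsbaum complexes]{A Macaulay theorem for Buchsbaum complexes\\ and triangulated manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $h''$-vector of a Buchsbaum complex and the $\tilde g$-vector of a triangulated manifold are Hilbert functions of quotients of a polynomial ring. We prove that homology forces a stronger condition. If a $(d-1)$-dimensional Buchsbaum complex over $\FF_2$ has non-zero homology in a degree $1\le k\le d-2$, then its $h''$-vector is the Hilbert function of a quotient of $\FF_2[z_1,\dots,z_{n-d}]/(z_1,\dots,z_{d-k})^{k+1}$. This condition characterizes the face numbers when the homology below the top degree is one-dimensional and the complex is $k$-neighborly with $n\ge2d$ vertices. It also gives a sharp upper bound theorem for Buchsbaum complexes with non-zero $k$th homology. For closed manifolds we prove the analogous strengthening of the manifold $g$-theorem and deduce new bounds on Betti numbers and on the number of vertices.
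\end{abstract}
\maketitle

\section{Introduction}

This paper is about the restrictions that homology imposes on the face numbers of Buchsbaum complexes and of triangulated manifolds. All homology is taken over $\FF_2$, and $\beta_i$ denotes the $i$th reduced Betti number. (Other definitions are given in Sections 3 and 4.)

We begin from two known results. Novik and Swartz \cite{NS} proved that the $h''$-vector of a Buchsbaum complex $\Delta$ is an $M$-vector, that is, the Hilbert function of a standard graded algebra. Murai, Novik and Yoshida \cite{MNY} identified such an algebra: it is the quotient of the Stanley--Reisner ring by Goto's submodule $\Sigma(\Theta;-)$. If $\Delta$ is a closed homology manifold, then its $\tilde g$-vector is also an $M$-vector. This is the \emph{manifold $g$-theorem}. It follows from \cite{NS2,MN} together with the Lefschetz theorem for spheres \cite{Ad,PP,APP,KX}.

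For Cohen--Macaulay complexes and for spheres these conditions characterize the face numbers. Novik and Swartz asked whether there are further restrictions in the presence of homology \cite[Question 7.10]{NS}. Murai observed that there must be some. Indeed, a theorem of Terai and Yoshida says that a Buchsbaum complex with almost all possible facets is Cohen--Macaulay, and this does not follow from the known inequalities. He asked for an inequality that explains it \cite[Problem 4.2]{Mu}.

Our first goal is to supply such a condition. For $N\ge r\ge1$ and $k\ge1$, call $(u_0,\dots,u_s)$ an \emph{$M(N,r,k)$-vector} if it is an initial segment of the Hilbert function of a graded quotient of
\[
\FF[z_1,\dots,z_N]/(z_1,\dots,z_r)^{k+1}.
\]
Passing to initial ideals shows that the field $\FF$ is irrelevant. We write $m_j(N,r,k)$ for the Hilbert function of this ring itself, that is, the number of monomials of degree $j$ whose degree in $z_1,\dots,z_r$ is at most $k$.

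\begin{theorem}\label{main}
Let $\Delta$ be a $(d-1)$-dimensional Buchsbaum complex with $n$ vertices, and suppose that $\beta_k(\Delta)\neq0$, where $1\le k\le d-2$. Then $n\ge 2d-k$, and $h''(\Delta)$ is an $M(n-d,d-k,k)$-vector.
\end{theorem}

This condition has a converse. A complex is \emph{$k$-neighborly} if every $k$ of its vertices form a face; for $k=1$ this is no restriction.

\begin{theorem}\label{converse}
Let $1\le k\le d-2$ and $n\ge2d$. The following conditions on $u=(u_0,\dots,u_d)$ are equivalent.
\begin{itemize}
\item[(i)] There is a $k$-neighborly $(d-1)$-dimensional Buchsbaum complex with $n$ vertices such that $h''=u$, $\beta_k=1$, and $\beta_i=0$ for all other $i<d-1$.
\item[(ii)] $u$ is an $M(n-d,d-k,k)$-vector and $u_k=\binom{n-d+k-1}{k}$.
\end{itemize}
\end{theorem}

The two theorems lead to an upper bound theorem that needs no assumption on neighborliness or on the other Betti numbers.

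\begin{corollary}\label{ubt}
Under the assumptions of Theorem \ref{main}, for $1\le j\le d$,
\[
f_{j-1}(\Delta)\le\sum_{i=0}^j\binom{d-i}{j-i}m_i(n-d,d-k,k)+\binom dj\binom{j-1}k .
\]
For every $n\ge2d$ there is a complex that attains all these bounds.
\end{corollary}

In particular, we obtain the sharp form of the Terai--Yoshida theorem in characteristic two (Corollary \ref{TY}).

Our second goal is to strengthen the manifold $g$-theorem in the same way.

\begin{theorem}\label{mfd}
Let $\Delta$ be a connected homology $(d-1)$-manifold without boundary, with $n$ vertices. Suppose that $\beta_k(\Delta)\ne0$, where $1\le k\le d/2-1$. Then $\tilde g(\Delta)$ is an $M(n-d-1,d+1-k,k)$-vector. Moreover,
\[
\tilde g_j(\Delta)+\binom{d+1}{j}\beta_{j-1}(\Delta)\le m_j(n-d-1,d+1-k,k)\qquad\text{for }k+1<j\le d/2.
\]
\end{theorem}

Implicit in this statement is the Brehm--Kühnel bound $n\ge2d+2-k$ \cite{BK}. The theorem shows that the previously known conditions are not sufficient for any manifold with homology in a degree $1\le k\le d/2-2$ (Corollary \ref{strict}). For fixed $d$ and large $n$ the gain over Macaulay's inequalities is of lower order. When $n$ is comparable to $d$ it can be much larger: a manifold with homology in degrees $1$ and $\lfloor d/2\rfloor-1$ needs $(5/2-o(1))d$ vertices (Corollary \ref{vertices}).

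We do not obtain a complete characterization for manifolds, as we have no analog of Theorem \ref{converse} for them. Nor do we determine the exact conditions when $\beta_k\ge2$. Characteristic two is essential to the proofs of Theorems \ref{main} and \ref{mfd}. Some restriction on the coefficients is already needed for the Lefschetz theorem, see \cite[Appendix B]{AH}.

The idea of the proofs is as follows. Take $D=d$ or $D=d+1$ linear forms. A non-trivial $k$-cocycle gives $\binom D{k+1}$ independent socle elements of degree $k+1$ modulo these forms. This is also the number of monomials of degree $k+1$ in $D-k$ variables. We show that the socle elements remain independent after all but $D-k$ variables are set to zero. To do so we choose the linear forms from the moment curve and use the fact that squaring is additive in characteristic two. The latter device is due to Papadakis and Petrotou \cite{PP}.

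The paper is organized as follows. Section 2 contains the algebraic statement just described. In Section 3 we prove Theorems \ref{main} and \ref{converse} and their consequences. Section 4 treats manifolds. The independence of the socle elements is verified in the Appendix.

\section{Linear forms on the moment curve}

In this section we prove the algebraic result behind Theorems \ref{main} and \ref{mfd}. No simplicial complex is involved.

Let $\KK=\FF_2(t_1,\dots,t_{2n})$ be a field of rational functions, let $S=\KK[x_1,\dots,x_n]$, and put
\[
\theta_i=\sum_{v=1}^n t_v^{\,i}x_v\qquad(i\ge0).
\]
For a set $X$ of indices, write $t^X=\prod_{v\in X}t_v$ and $x^X=\prod_{v\in X}x_v$. Let $\van X$ be the Vandermonde determinant of $(t_v)_{v\in X}$, with $\van\emptyset=1$. For $\emptyset\neq X\subseteq[n]$, define $p_X\in\KK^n$ by
\[
p_X(v)=\prod_{u\in X\setminus v}(t_v-t_u)^{-1}\quad(v\in X),\qquad p_X(v)=0\quad(v\notin X).
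\]
By Lagrange interpolation,
\begin{equation}\label{lagrange}
\theta_i(p_X)=0\ \text{ for } i<|X|-1,\qquad \theta_{|X|-1}(p_X)=1.
\end{equation}
Comparing linear factors gives
\begin{equation}\label{vand}
\van X\van\sigma\, x^\sigma(p_X)=\van{X\setminus\sigma}\qquad\text{for }\sigma\subseteq X.
\end{equation}

For $Y\subseteq[2n]$ with $|Y|=a+b$, let $W_{a,b}(Y)$ be the determinant of the matrix $(t_v^e)$, where $v\in Y$ and $e\in\{0,2,\dots,2a-2\}\cup\{1,3,\dots,2b-1\}$.

\begin{lemma}\label{root}
Suppose that $\sum_Yc_Y^2\,W_{a,b}(Y)=0$, where $c_Y\in\KK$. Then $\sum_{Y\supseteq B}c_Y\van{Y\setminus B}=0$ for every set $B$ of size $b$.
\end{lemma}

\begin{proof}
Laplace expansion along the odd exponents gives
\[
W_{a,b}(Y)=\sum_{B\subseteq Y,\,|B|=b}t^B\van B^2\van{Y\setminus B}^2 .
\]
Thus the hypothesis reads $\sum_Bt^B\van B^2\big(\sum_{Y\supseteq B}c_Y\van{Y\setminus B}\big)^2=0$. The squarefree monomials $t^B$ are linearly independent over the subfield of squares of $\KK$.
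\end{proof}

Now fix $D\le n$, and put $\Theta=\theta_0,\dots,\theta_{D-1}$ and $N=n-D$.

\begin{lemma}\label{star}
Let $N\ge1$, and let $f\in S$ be a form of degree at most $D$. If $f(p_X)=0$ for all $X\subseteq[n]$ of size $D+1$, then $f\in(\Theta)$.
\end{lemma}

\begin{proof}
The zero set $Z$ of $\Theta$ is a vector space of dimension $N$, and any $N$ of the coordinates $x_v$ are linearly independent on $Z$. By \eqref{lagrange}, the points $p_X$ span the lines in $Z$ on which $N-1$ coordinates vanish. So it suffices to prove the following. Given $N+D$ linear forms on an $N$-dimensional space, any $N$ of them independent, a form $f$ of degree at most $D$ that vanishes on all the corresponding lines is zero. This is clear for $N=1$. For $N>1$, induction shows that $f$ vanishes on each of the $N+D$ hyperplanes, and hence $f=0$.
\end{proof}

Let $V$ be the span of $\Theta$. Let $\iota_v\in V^*$ be the functional that takes the coefficient of $x_v$. It acts on $\bigwedge V$ by contraction, and we put $\iota_\sigma=\prod_{v\in\sigma}\iota_v$. For a function $\alpha$ on the $(k+1)$-subsets of $[n]$ and for $\lambda\in\bigwedge^{k+1}V$, define
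\[
f_{\alpha,\lambda}=\sum_{|\sigma|=k+1}\alpha(\sigma)\,(\iota_\sigma\lambda)\,x^\sigma\in S_{k+1}.
\]

\begin{theorem}\label{key}
Let $1\le k<D$ and $r=D-k$. Suppose that $\alpha$ takes values in $\FF_2$ and that $f_{\alpha,\lambda}\notin(\Theta)$ for all $\lambda\ne0$. Then $N\ge r$. Moreover, if a homogeneous ideal $J\subseteq S$ contains $\Theta$ and all $f_{\alpha,\lambda}$, then $S/J$ has the Hilbert function of $\KK[z_1,\dots,z_N]/J'$ for a monomial ideal $J'\supseteq(z_1,\dots,z_r)^{k+1}$.
\end{theorem}

\begin{proof}
The hypothesis gives $\binom{N+k}{k+1}\ge\binom D{k+1}=\binom{r+k}{k+1}$, so $N\ge r$. Let $T=\{n+1,\dots,n+N-r\}$ and $P(y)=\prod_{u\in T}(y-t_u)$. For $X\subseteq[n]$ put $P_X=\prod_{v\in X}P(t_v)$. Consider the surjective homomorphism
\[
\res:S\to\KK[z_1,\dots,z_r],\qquad x_v\mapsto p_{[n]}(v)\,P(t_v)\sum_{i=1}^rt_v^{\,i-1}z_i .
\]
It kills $\Theta$ by \eqref{lagrange}, because $(D-1)+(N-r)+(r-1)=n-2$.

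We claim that the forms $\res(f_{\alpha,\lambda})$ span $\KK[z_1,\dots,z_r]_{k+1}$. Suppose, to the contrary, that a non-zero linear functional $\omega$ vanishes on all of them. Then
\[
\varphi(y_0,\dots,y_k)=\omega\Big(\prod_{a=0}^k\sum_{i=1}^ry_a^{\,i-1}z_i\Big)
\]
is a non-zero symmetric polynomial of degree less than $r$ in each variable. Write $\varphi(\sigma)$ for its value at $(t_v)_{v\in\sigma}$. The polynomial $\varphi$ is a linear combination of Schur polynomials whose partitions have all parts less than $r$. By the bialternant formula, there is therefore a non-zero $\lambda\in\bigwedge^{k+1}V$ such that
\[
\iota_\sigma\lambda=\van\sigma\varphi(\sigma)\qquad\text{for all }\sigma .
\]
For this $\lambda$, equation \eqref{vand} gives
\[
0=\van{[n]}\,\omega(\res f_{\alpha,\lambda})=\sum_\sigma\alpha(\sigma)\,\varphi(\sigma)^2P_\sigma\van{[n]\setminus\sigma}.
\]
Multiply by $\van TP_{[n]}$, and use $\alpha^2=\alpha$ together with the identity $\van{X\cup T}=\van X\van TP_X$. We obtain
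\[
\sum_\sigma\big(\alpha(\sigma)\varphi(\sigma)P_\sigma\big)^2\,\van{([n]\setminus\sigma)\cup T}=0 .
\]
Each set $([n]\setminus\sigma)\cup T$ has $2N-1$ elements, so its Vandermonde determinant is $W_{N,N-1}$. Let $X\subseteq[n]$ have size $D+1$. Lemma \ref{root} with $B=[n]\setminus X$, followed by \eqref{vand}, yields
\begin{align*}
0&=\sum_{\sigma\subseteq X}\alpha(\sigma)\varphi(\sigma)P_\sigma\van{(X\setminus\sigma)\cup T}\\
&=\van TP_X\sum_{\sigma\subseteq X}\alpha(\sigma)\varphi(\sigma)\van{X\setminus\sigma}
=\van TP_X\van X\,f_{\alpha,\lambda}(p_X).
\end{align*}
Hence $f_{\alpha,\lambda}\in(\Theta)$ by Lemma \ref{star}. This contradicts the hypothesis and proves the claim.

Now write $S/(\Theta)=\KK[z_1,\dots,z_N]$ in such a way that $\res$ sets $z_{r+1},\dots,z_N$ equal to zero. By the claim, every monomial $\mu$ of degree $k+1$ in $z_1,\dots,z_r$ is congruent modulo $(z_{r+1},\dots,z_N)$ to a form in $J/(\Theta)$. The leading monomial of this form in the reverse lexicographic order is $\mu$. So we may take $J'$ to be the initial ideal of $J/(\Theta)$.
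\end{proof}

\section{Face numbers of Buchsbaum complexes}

In this section we prove Theorems \ref{main} and \ref{converse}. We first recall the necessary definitions; see \cite{St} for more details.

Let $\Delta$ be a $(d-1)$-dimensional simplicial complex with vertex set $[n]$. Its \emph{Stanley--Reisner ring} is $R=\KK[\Delta]=S/I_\Delta$, where $I_\Delta=(x^\sigma:\sigma\notin\Delta)$. The \emph{link} of a face $\tau$ is $\lk_\Delta(\tau)=\{\sigma:\sigma\cup\tau\in\Delta,\ \sigma\cap\tau=\emptyset\}$; the link of a non-face has no faces at all. The complex $\Delta$ is \emph{Buchsbaum} if it is pure and the link of every non-empty face $\tau$ has reduced homology only in degree $d-1-|\tau|$.

Let $f_{j-1}$ be the number of faces with $j$ vertices. The $h$-numbers are defined by $f_{j-1}=\sum_i\binom{d-i}{j-i}h_i$, and the $h''$-numbers by
\[
h''_j=h_j-\binom dj\sum_{a=0}^{\min(j-1,\,d-2)}(-1)^{j-1-a}\beta_a\qquad(0\le j\le d).
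\]
Since $\sum_{i>a}(-1)^{i-1-a}\binom ji=\binom{j-1}a$ for $j\ge1$, this is equivalent to $h_0''=1$ and
\begin{equation}\label{fh}
f_{j-1}=\sum_{i=0}^j\binom{d-i}{j-i}h''_i+\binom dj\sum_{a=0}^{d-2}\binom{j-1}a\beta_a\qquad(1\le j\le d).
\end{equation}

When $D=d$, the sequence $\Theta$ of Section 2 is a linear system of parameters for $R$. Goto's submodule \cite{Go} is
\[
\Sigma(\Theta;R)=\Theta R+\sum_{i=0}^{d-1}\big((\theta_a:a\ne i,\ 0\le a<d)R:_R\theta_i\big).
\]

\begin{theorem}[{Murai--Novik--Yoshida \cite[Theorem 1.2]{MNY}}]\label{MNYthm}
If $\Delta$ is Buchsbaum, then $\dim_\KK(R/\Sigma(\Theta;R))_j=h''_j(\Delta)$ for $0\le j\le d$.
\end{theorem}

We need explicit elements of this submodule. We regard a cochain of $\Delta$ as a function on sets that vanishes on non-faces.

\begin{lemma}\label{socle}
Let $\alpha$ be a $k$-cocycle of $\Delta$ and let $\lambda=\theta_{i_0}\wedge\dots\wedge\theta_{i_k}$. Then $x_vf_{\alpha,\lambda}\in(\theta_{i_0},\dots,\theta_{i_k})R$ for every vertex $v$.
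\end{lemma}

\begin{proof}
For $|\tau|=k$, put $\gamma(\tau)=\alpha(\tau\cup v)$ if $v\notin\tau$, and $\gamma(\tau)=0$ otherwise. Let $\delta\gamma$ be the coboundary of $\gamma$ in the full simplex on $[n]$. Then $\alpha(\sigma)=\delta\gamma(\sigma)$ whenever $\sigma\cup v\in\Delta$, so $x_vf_{\alpha,\lambda}=x_vf_{\delta\gamma,\lambda}$ in $R$. Expanding determinants along a column gives $f_{\delta\gamma,\lambda}=\sum_a\theta_{i_a}f_{\gamma,\lambda_a}$, where $\lambda_a$ is obtained from $\lambda$ by omitting $\theta_{i_a}$.
\end{proof}

The first case of the next statement is an explicit form of the socle theorem of \cite{NS}; compare \cite{Ay,AY}. The second case will be used in Section 4, where its terms are defined. As we need both the explicit map and our special linear forms, we give a proof in the Appendix.

\begin{theorem}\label{indep}
Suppose that one of the following holds:
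\begin{itemize}
\item[(a)] $\Delta$ is Buchsbaum, $D=d$, and $1\le j<d$;
\item[(b)] $\Delta$ is a homology manifold without boundary, $D=d+1$, and $1\le j\le d/2$.
\end{itemize}
Then $[\alpha]\otimes\lambda\mapsto f_{\alpha,\lambda}$ defines an injection $\widetilde H^{j-1}(\Delta;\KK)\otimes\bigwedge^jV\to(R/\Theta R)_j$. Its cokernel has dimension $h''_j(\Delta)$ in case {\rm(a)} and $\tilde g_j(\Delta)$ in case {\rm(b)}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $D=d$, and let $\alpha$ be an $\FF_2$-valued $k$-cocycle that is not a coboundary. By Theorem \ref{indep}, it satisfies the hypothesis of Theorem \ref{key}. Since $k+1<d$, Lemma \ref{socle} shows that every $f_{\alpha,\lambda}$ lies in $\Sigma(\Theta;R)$. Now apply Theorem \ref{key} to the preimage of $\Sigma(\Theta;R)$ in $S$, and use Theorem \ref{MNYthm}.
\end{proof}

We turn to the converse. We will construct a shellable complex with $h$-vector $u$ and attach a $k$-handle to it. The facets of the handle are sign vectors with $k$ sign changes, as in the construction of Klee and Novik \cite{KN}.

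Fix $n\ge2d$, and put $N=n-d$ and $r=d-k$. The vertices are $a_i^+,a_i^-$ for $1\le i\le d$, together with $c_1,\dots,c_{n-2d}$. We call $\{a_i^+,a_i^-\}$ the $i$th \emph{row}. Given a set $G$ of vertices, we inspect all vertices one at a time and record $1$ for a vertex in $G$ and $0$ for a vertex not in $G$. The order of inspection is as follows.
\begin{enumerate}
\item For $i=1,\dots,d$, inspect $a_i^+$ if the number of ones recorded so far is even, and $a_i^-$ if it is odd. Call row $i$ \emph{active} if the inspected vertex is in $G$.
\item Inspect $c_1,\dots,c_{n-2d}$.
\item Inspect the remaining vertices of the active rows, in decreasing order of rows. Then inspect the remaining vertices of the inactive rows, in increasing order of rows.
\end{enumerate}
Let $w(G)\in\{0,1\}^n$ be the resulting word. Each inspected vertex is determined by the letters recorded before it. Hence $G\mapsto w(G)$ is a bijection.

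\begin{lemma}\label{monotone}
If $G'\subseteq G$, then every prefix of $w(G')$ has at most as many ones as the prefix of $w(G)$ of the same length.
\end{lemma}

\begin{proof}
We may assume that $G'=G\setminus v$ with $v\in G$. If $v$ is not inspected in step (1), then the order of inspection does not change, and the claim is clear. So suppose that $v$ is inspected in step (1), in row $i$. Let $\varepsilon=1$ if the other vertex of row $i$ is in $G$, and $\varepsilon=0$ otherwise.

Let $i'>i$ be the first row, if there is one, that contains exactly one vertex of $G$. After row $i$ and up to row $i'$, the inspections of $G$ and $G'$ look at opposite signs. Of the rows after $i$ and before $i'$, say $p$ are contained in $G$ and $q$ are disjoint from $G$. The former are active for both sets and the latter for neither. Row $i'$ is active for exactly one of the two sets, and after it the two inspections look at the same signs. This proves the claim for prefixes that end in step (1) or (2).

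Suppose that row $i'$ is active for $G'$. Then both words have the same number of ones before step (3). The parts recorded in step (3) have the form
\[
A\,1^p\,\varepsilon\,B\,0^q\,1\,C\quad\text{for }G,\qquad A\,0\,1^p\,B\,\varepsilon\,0^q\,C\quad\text{for }G',
\]
and the claim follows by comparing them.

Otherwise, either row $i'$ is active for $G$, or it does not exist. Before step (3), the word $w(G')$ then has $e$ fewer ones than $w(G)$, where $e=2$ or $e=1$, respectively. The two parts recorded in step (3) are obtained from a common word by inserting $e$ letters, namely those of row $i$ and, if it exists, row $i'$. So the numbers of ones in their prefixes of equal length differ by at most $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Suppose that $\beta_i=0$ for $i<k$. Then $h_j''=h_j$ for $j\le k$, and the complex is $k$-neighborly if and only if $h_j=\binom{N+j-1}j$ for all $j\le k$. Thus (i) implies (ii) by Theorem \ref{main}.

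Assume (ii). Take a monomial ideal that realizes $u$ and pass to its generic initial ideal in characteristic zero. We get a strongly stable ideal, and it contains $(z_1,\dots,z_r)^{k+1}$ because the latter is its own generic initial ideal. Let $U$ be the set of monomials of degree at most $d$ outside it. Then $U$ has $u_j$ elements of degree $j$, and it contains all monomials of degree at most $k$. It is closed under taking divisors and under replacing a factor $z_i$ by $z_j$ with $j>i$. Consequently,
\begin{equation}\label{shift}
z^{\mathbf e}\in U\ \text{ and }\ e'_1+\dots+e'_j\le e_1+\dots+e_j\ \text{ for all }j\quad\Longrightarrow\quad z^{\mathbf e'}\in U .
\end{equation}

We first construct the shellable part. If $|G|\le d$, then $w(G)$ has at least $N$ zeros, so it begins with $1^{e_1}0\,1^{e_2}0\cdots1^{e_N}0$ for a unique $\mathbf e$. Put $\mu(G)=z^{\mathbf e}$, and let
\[
\Gamma=\{G:|G|\le d,\ \mu(G)\in U\}.
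\]
By Lemma \ref{monotone} and \eqref{shift}, $\Gamma$ is a simplicial complex. Prescribing $\mu(G)=\mu$ specifies $\deg\mu$ vertices that belong to $G$ and $N$ vertices that do not. So these sets $G$ form a Boolean interval, whose bottom element has size $\deg\mu$ and whose top element has size $d$. Order these intervals lexicographically by their prefixes. Deleting a vertex decreases $w(G)$ lexicographically, so this order is a shelling of $\Gamma$. Thus $\Gamma$ is Cohen--Macaulay of dimension $d-1$, and $h(\Gamma)=u$.

Next we attach the handle. Let $\Pi$ be the complex of chains in the poset $\{0,\dots,k\}\times\{1,\dots,r\}$. It is the staircase triangulation of the product of a $k$-simplex and an $(r-1)$-simplex, and hence a $(d-1)$-ball. Let $\Pi_0$ consist of the chains that miss some value of the first coordinate. It triangulates $\mathbb S^{k-1}\times\mathbb B^{r-1}\subseteq\partial\Pi$. Let $\psi$ send $(s,b)$ to the vertex of row $s+b$ with sign $(-1)^s$. This map is injective on each face. Put
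\[
\Delta=\Gamma\cup\psi(\Pi).
\]

Let $G=\psi(F)$ with $F\in\Pi$, and let $\ell$ be the number of active rows of $G$. Along the active rows the signs alternate, so the first coordinates strictly increase. It follows that $\ell\le k+1$, with equality exactly when $F\notin\Pi_0$. The set $G$ contains no $c_i$ and no complete row. Hence the first $N+\ell$ letters of $w(G)$ include exactly $N$ zeros, and $\deg\mu(G)\le\ell$. Thus $\psi(\Pi_0)\subseteq\Gamma$. If $\ell=k+1$, then step (1) records only $r-1$ zeros, so $\mu(G)\in(z_1,\dots,z_r)^{k+1}$ and $G\notin\Gamma$. In this case $F$ can be recovered from the sign changes of $G$. Therefore $\psi$ induces a bijection $\Pi\setminus\Pi_0\to\Delta\setminus\Gamma$.

It follows that $H_*(\Delta,\Gamma)\cong H_*(\Pi,\Pi_0)$, which is one-dimensional and lies in degree $k$. So $\Delta$ has the required Betti numbers. For a non-empty face $\tau$ of $\Delta$, the same bijection gives
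\[
\widetilde H_*\big(\lk_\Delta(\tau),\lk_\Gamma(\tau)\big)\cong\bigoplus_{F\in\Pi,\ \psi(F)=\tau}\widetilde H_*\big(\lk_\Pi(F),\lk_{\Pi_0}(F)\big).
\]
If $F\notin\Pi_0$, then $\lk_\Pi(F)$ is a ball or a sphere of dimension $d-1-|\tau|$. If $F\in\Pi_0$, then it is a ball of this dimension, and $\lk_{\Pi_0}(F)$ is a ball or a sphere of dimension one less. So the right-hand side lies in degree $d-1-|\tau|$. Since $\Gamma$ is Cohen--Macaulay and $\Delta$ is pure, $\Delta$ is Buchsbaum.

Finally, a face of $\Delta\setminus\Gamma$ with $j$ vertices is given by a choice of $j$ rows and a division of them into $k+1$ non-empty consecutive runs. There are $\binom dj\binom{j-1}k$ such faces. By \eqref{fh}, $h''(\Delta)=h(\Gamma)=u$.
\end{proof}

\begin{remark}
For $k=1$ the characterization is complete for all $n$. Indeed, Theorem \ref{main} leaves only one case with $n<2d$, namely $n=2d-1$ and $h''=(1,d-1,0,\dots,0)$. It is realized by Kühnel's complex \cite{Ku}, whose facets are the sets of $d$ consecutive residues modulo $2d-1$.
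\end{remark}

\begin{proof}[Proof of Corollary \ref{ubt}]
Choose $\alpha$ as in the proof of Theorem \ref{main}, and let $J$ be generated by $I_\Delta$, $\Theta$ and the forms $f_{\alpha,\lambda}$. Put $\beta'_k=\beta_k-1$, and $\beta_a'=\beta_a$ for $a\ne k$. By Lemma \ref{socle} and Theorems \ref{MNYthm}, \ref{indep} and \ref{key},
\[
m_i(n-d,d-k,k)\ge\dim_\KK(S/J)_i\ge
\begin{cases}h_i''+\binom di\beta'_{i-1},&i<d,\\ h_d'',&i=d.\end{cases}
\]
Substitute these bounds in \eqref{fh}, and note that
\[
\binom{d-a-1}{j-a-1}\binom d{a+1}=\binom dj\binom j{a+1}\ge\binom dj\binom{j-1}a .
\]
This gives the inequality. By \eqref{fh}, equality holds for the complex of Theorem \ref{converse} with $u_i=m_i(n-d,d-k,k)$.
\end{proof}

\begin{corollary}\label{TY}
Let $d\ge3$. A $(d-1)$-dimensional Buchsbaum complex with $n$ vertices that is not Cohen--Macaulay has at most $\binom nd-d(n-d)+d-2$ facets. This bound is attained for all $n\ge2d$.
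\end{corollary}

\begin{proof}
Let $N=n-d$, and let $\delta$ be the number of $d$-sets that are not faces. We must show that $\delta\ge dN-d+2$. Suppose first that the complex is disconnected, with a component on $a$ vertices. Then $d\le a\le n-d$, and $\delta\ge\binom a{d-1}(n-a)\ge a(n-a)\ge dN$.

Otherwise $\beta_k\ne0$ for some $1\le k\le d-2$. Put $r=d-k$. By Corollary \ref{ubt}, $\delta+\binom{d-1}k$ is at least the number of monomials of degree at most $d$ in $(z_1,\dots,z_r)^{k+1}$. Counting those of degrees $k+1$ and $k+2$, we get
\begin{align*}
\delta&\ge\binom d{k+1}(N-r+1)+\binom{d+1}{k+2}-\binom{d-1}k\\
&\ge d(N-r+1)+\binom d{r-2}+\binom{d-1}{r-2}.
\end{align*}
The last two terms sum to at least $d(r-2)+2$. This is immediate for $r=2,3$, and for $4\le r\le d-1$ their sum is at least $(d-1)^2$. When $k=d-2$, all these estimates are equalities for the extremal complex of Corollary \ref{ubt}.
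\end{proof}

\section{Applications to the manifold $g$-theorem}

In this section we prove Theorem \ref{mfd}. A pure $(d-1)$-dimensional complex is a \emph{homology manifold without boundary} if the link of every non-empty face $\tau$ has the homology of $\mathbb S^{d-1-|\tau|}$. It is a \emph{homology sphere} if this also holds for $\tau=\emptyset$. The \emph{$\tilde g$-vector} \cite{NS2,MN} is given by $\tilde g_0=1$ and
\[
\tilde g_j=h_j-h_{j-1}-\binom{d+1}j\sum_{a=0}^{j-1}(-1)^{j-1-a}\beta_a\qquad(1\le j\le d/2).
\]

Case (b) of Theorem \ref{indep} rests on a Lefschetz property. Our linear forms are not generic, so we check that the anisotropy argument of \cite{PP,APP,KX} applies to them.

\begin{lemma}\label{lef}
Let $L$ be a homology sphere of dimension $2j-2$ whose vertices lie in $[n]$. Then $\big(\KK[L]/(\theta_0,\dots,\theta_{2j-1})\big)_j=0$.
\end{lemma}

\begin{proof}
The algebra $A=\KK[L]/(\theta_0,\dots,\theta_{2j-2})$ is Gorenstein of socle degree $2j-1$, and it is spanned by squarefree monomials. We use the standard localization formula (see \cite{KX} or \cite[Section 4]{AH}). Suppose that for each facet $F$ we are given a point $p_F$ with support $F$, and that the parameters take the same values at all these points. Then
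\[
\Vol(g)=\sum_F\frac{g(p_F)}{\det_F\cdot\,x^F(p_F)}
\]
defines an isomorphism $A_{2j-1}\to\KK$, where $\det_F$ is the minor of the parameter matrix on $F$. By \eqref{lagrange}, the points $p_F$ of Section 2 qualify. By \eqref{vand}, the formula becomes $\Vol(g)=\sum_F\van Fg(p_F)$.

Let $g\in A_{j-1}$ satisfy $\theta_{2j-1}g=0$. Expanding along the last row gives $W_{j-1,j}(F)=\van F\theta_{2j-1}(p_F)$. Hence
\[
0=\Vol(\theta_{2j-1}g^2)=\sum_Fg(p_F)^2\,W_{j-1,j}(F).
\]
By Lemma \ref{root} and \eqref{vand}, every face $B$ of size $j$ satisfies
\[
0=\sum_{F\supseteq B}g(p_F)\van{F\setminus B}=\van B\Vol(gx^B).
\]
So $g=0$ by duality. Thus $\times\theta_{2j-1}:A_{j-1}\to A_j$ is injective. It is then bijective, as the two spaces are dual to each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mfd}]
Take $D=d+1$, and let $\alpha$ be an $\FF_2$-valued $k$-cocycle that is not a coboundary. By Theorem \ref{indep}(b), it satisfies the hypothesis of Theorem \ref{key}. Let $J$ be generated by $I_\Delta$, $\Theta$ and the forms $f_{\gamma,\lambda}$ for all cocycles $\gamma$ of degree at most $d/2-1$. These forms lie in the socle of $R/\Theta R$ by Lemma \ref{socle}. So Theorem \ref{indep}(b) gives $\dim_\KK(S/J)_j=\tilde g_j$ for $j\le d/2$, and the first assertion follows from Theorem \ref{key}.

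If we use only the cocycles of degree $k$ instead, then $\dim_\KK(S/J)_j=\tilde g_j+\binom{d+1}j\beta_{j-1}$ for $k+1<j\le d/2$. This gives the second assertion.
\end{proof}

Write $a^{\langle j\rangle}$ for Macaulay's bound on the entry that follows $u_j=a$ in an $M$-vector. In its refined form the manifold $g$-theorem says that $\tilde g_{j+1}+\binom{d+1}{j+1}\beta_j\le\tilde g_j^{\langle j\rangle}$. For spheres equality can always be attained. For other manifolds it cannot.

\begin{corollary}\label{strict}
Let $\Delta$ be as in Theorem \ref{mfd}, with $k\le d/2-2$. Put $N=n-d-1$ and $b=\binom{d+1}{k+1}\beta_k$. If $\Delta$ is $(k+1)$-neighborly and $N\ge b$, then
\[
\tilde g_{k+2}+\binom{d+1}{k+2}\beta_{k+1}<\tilde g_{k+1}^{\langle k+1\rangle}.
\]
\end{corollary}

\begin{proof}
Let $J$ be the second ideal in the preceding proof, and let $J'$ be given by Theorem \ref{key}. By neighborliness, $J'$ contains exactly $b$ monomials of degree $k+1$. Any two of them have at most one common multiple of degree $k+2$, and $z_1^{k+1},z_2^{k+1}$ have none. So $\dim J'_{k+2}>bN-\binom b2$. The right-hand side is the dimension in degree $k+2$ of the lexicographic ideal $z_1^k(z_1,\dots,z_b)$, which attains Macaulay's bound.
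\end{proof}

Theorem \ref{mfd} also shows that homology in a low degree leaves less room for homology in higher degrees. The next bound should be compared with the Brehm--Kühnel bound $n\ge2d+1$ for manifolds with $\beta_1\neq0$. It makes no assumption on cup products.

\begin{corollary}\label{vertices}
Let $\Delta$ be a connected homology $(d-1)$-manifold without boundary, where $d\ge6$. If $\beta_1\ne0$ and $\beta_{\lfloor d/2\rfloor-1}\ne0$, then $\Delta$ has more than $\frac52d-2\log_2(d+1)$ vertices.
\end{corollary}

\begin{proof}
Put $j=\lfloor d/2\rfloor$ and $e=n-2d-1$. Theorem \ref{mfd} with $k=1$ gives $e\geq 0$ and
\[
\frac{2^d}{d+1}\le\binom{d+1}j\le m_j(d+e,d,1)\le(d+1)2^{e+j}.
\]
Hence $e\ge d/2-2\log_2(d+1)$.
\end{proof}

\begin{remark}
Kühnel's $(2d+1)$-vertex sphere bundles over the circle \cite{Ku} and the $12$-vertex $\mathbb S^2\times\mathbb S^3$ \cite{KL} have $\tilde g_j=m_j(n-d-1,d+1-k,k)$ for all $j$, with $k=1$ and $k=2$, respectively. We do not know whether these values are attained by triangulations of $\mathbb S^k\times\mathbb S^{d-1-k}$ for all $k\le d/2-1$ and all large $n$. The complexes of Section 3 are not manifolds in general.
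\end{remark}

\section*{Appendix. Proof of Theorem \ref{indep}}

The complex $Q$ below is the skeletal complex of Tay, White and Whiteley \cite{TWW}. Its comparison with simplicial cochains is in the spirit of \cite{Ay,AY}.

For a face $\tau$, let $V_\tau=\bigcap_{v\in\tau}\ker\iota_v\subseteq V$. The functionals $\iota_v$ with $v\in\tau$ are linearly independent, so $\dim V_\tau=D-|\tau|$. For any $j\geq 1$ we consider three complexes.

The first is the degree $j$ part $K$ of the Koszul complex of $\Theta$ on $R$. We index it by $K^i=\bigwedge^{j-1-i}V\otimes R_{i+1}$. Its differential is $\sum_v\iota_v\otimes x_v$, and $H^{j-1}(K)=(R/\Theta R)_j$. The second is the subcomplex
\[
Q=\bigoplus_{\tau\in\Delta}\ \textstyle\bigwedge^{j-|\tau|}V_\tau\otimes x^\tau\ \subseteq K.
\]
The third is
\[
E=\bigoplus_{\rho\subseteq\tau\in\Delta}\textstyle\bigwedge^jV_\rho,
\]
where the summand $(\rho,\tau)$ has degree $|\tau|-1-|\rho|$. The differential of $E$ is the sum of the identity maps that add a vertex to $\tau$ and the inclusions that delete a vertex from $\rho$. Define a chain map $\pi:E\to Q$ by $\lambda\mapsto\iota_\tau\lambda\otimes x^\tau$ on the summand $(\emptyset,\tau)$, and by zero on the other summands.

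We claim that $E\to Q\to K$ are quasi-isomorphisms. Filter all three complexes by $|\tau|$, where in $K$ the face $\tau$ is the support of a monomial. Fix $\tau$, and extend a basis of $V_\tau$ to a basis of $V$ by vectors $e_v$, $v\in\tau$, that are dual to the $\iota_v$. The piece of $K$ that belongs to $\tau$ is the degree $j$ part of the Koszul complex of $x^\tau\KK[x_v:v\in\tau]$, on which $e_v$ acts as $x_v$ and $V_\tau$ acts as zero. Its cohomology is the corresponding summand of $Q$. The piece of $E$ splits according to the exterior monomials in our basis. An exterior monomial contributes the augmented chain complex of the simplex on those $v\in\tau$ for which $e_v$ is not one of its factors. This complex is exact unless every $e_v$ is a factor, and $\iota_\tau$ maps the span of such monomials isomorphically onto $\bigwedge^{j-|\tau|}V_\tau$. The claim follows.

In particular, for every $m\ge1$,
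\begin{equation}\tag{A.1}\label{present}
(R/\Theta R)_m\cong\frac{\operatorname{span}\{x^\rho:\rho\in\Delta,\ |\rho|=m\}}{\operatorname{span}\big\{\sum_{\rho\supset\rho'}(\iota_\rho\lambda)x^\rho:\rho'\in\Delta,\ |\rho'|=m-1,\ \lambda\in\bigwedge^mV\big\}} .
\end{equation}

Now let $j$ be as in the theorem. The summands with $\rho=\emptyset$ form a subcomplex $E_0=\widetilde C^\bullet(\Delta;\KK)\otimes\bigwedge^jV$ of $E$. For a $(j-1)$-cochain $\alpha$ we have $\pi(\alpha\otimes\lambda)=f_{\alpha,\lambda}$. We will show that
\begin{equation}\tag{A.2}\label{vanish}
H^i(E/E_0)=0\qquad\text{for }i\le j-2 .
\end{equation}
Granting this, the map $\widetilde H^i(\Delta;\KK)\otimes\bigwedge^jV\to H^i(K)$ is bijective for $i\le j-2$ and injective for $i=j-1$. The alternating sum $\sum_i(-1)^{j-1-i}\dim K^i$ equals $h_j$ if $D=d$, and $h_j-h_{j-1}$ if $D=d+1$. Comparing it with the alternating sum of the dimensions of the cohomology groups gives the asserted dimension of the cokernel.

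To prove \eqref{vanish}, filter $E/E_0$ by $|\rho|$. The piece that belongs to a non-empty face $\rho$ is the shifted reduced cochain complex of $\lk_\Delta(\rho)$, tensored with $\bigwedge^jV_\rho$. Since $\Delta$ is Buchsbaum, it has cohomology only in degree $d-1-|\rho|$. It is zero unless $|\rho|\le D-j$. Hence $H^i(E/E_0)=0$ for $i<d-1-D+j$. This proves \eqref{vanish} in case (a), and leaves only $i=j-2$ in case (b).

In case (b), put $m=d+1-j\ge2$. The top cohomology of each link is identified with $\KK$ by summing the values of a cochain over the facets. So $H^{j-2}(E/E_0)$ consists of the families $\lambda_\rho\in\bigwedge^jV_\rho$, indexed by the faces of size $m$, such that $\sum_{\rho\supset\rho'}\lambda_\rho=0$ for every face $\rho'$ of size $m-1$. Let $\Omega$ generate $\bigwedge^DV$. Then $\lambda_\rho=c_\rho\iota_\rho\Omega$ for some $c_\rho\in\KK$, and the condition says that $\sum_{\rho\supset\rho'}c_\rho\iota_\rho=0$ in $\bigwedge^mV^*$. By \eqref{present}, $H^{j-2}(E/E_0)$ is therefore the dual space of $(R/\Theta R)_m$.

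It remains to show that $x^\rho\in\Theta R$ for every face $\rho$ of size $m$. Choose $\tau\subseteq\rho$ with $|\tau|=d+1-2j\ge1$. Then $L=\lk_\Delta(\tau)$ is a homology sphere of dimension $2j-2$. Put $q(y)=\prod_{v\in\tau}(y-t_v)$. The space $V_\tau$ is spanned by the forms $\sum_wq(t_w)t_w^{\,i}x_w$ with $0\le i\le2j-1$. After rescaling the variables of $L$, these are the forms of Lemma \ref{lef}. Since $|\rho\setminus\tau|=j$, that lemma gives $x^{\rho\setminus\tau}\in V_\tau\KK[L]$. Multiplying by $x^\tau$, we obtain $x^\rho\in\Theta R$. \hfill$\square$

\end{document}
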